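\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\uU}{\underline{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfni}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[High frequencies and the Keyfitz--Kranzer system]
{High frequency waves and\\ the ill-posedness of the Keyfitz--Kranzer system\\ with a smooth flux}
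\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multidimensional Keyfitz--Kranzer system is ill posed for smooth fluxes, even when the modulus of the solution enjoys a smoothing effect. The assumption is geometric. It holds for every nonlinear flux in dimension $d\geq 3$ and for an open set of fluxes in dimension two. Arbitrarily close to a constant, there are data, H\"older continuous of every order less than one, with no renormalized entropy solution on any time interval. Other data with the same regularity have a continuum of such solutions, which conserve all the entropies. The proof stacks infinitely many supercritical waves of small amplitude. In dimension two, the assumption is shown to be sharp for the stability of smooth solutions, and the blow-up of the total variation is proved in the case left open by De Lellis.
\end{abstract}

\maketitle

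{\small
\noindent{\bf Key-words}: multidimensional systems of conservation laws, geometric optics, nonlinear smooth flux, mixing, non-existence, non-uniqueness.
\medskip

\noindent{\bf Mathematics Subject Classification}: Primary: 35L65; Secondary: 35A01, 35A02, 35B05, 35Q49.
}

\tableofcontents

\section{Introduction}\label{sI}

Supercritical geometric optics is applied here to the Cauchy problem for the Keyfitz--Kranzer system in several space dimensions. This problem is well posed when the modulus of the data has bounded variation \cite{AD,ABD}. Bressan \cite{Br} showed that it can be ill posed for bounded data. His flux is piecewise affine, so that patches of fixed amplitude and arbitrarily small size travel without deformation. A smooth nonlinear flux forbids this: the modulus solves a scalar law whose smoothing effect \cite{LPT} destroys such oscillations. Is the system then well posed below $BV$? To our knowledge the question was open. We answer it negatively for all nonlinear fluxes in dimension $d\geq3$, and for an open set of fluxes in dimension two.

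The idea comes from Junca \cite{J}. A wave of small amplitude and very high frequency escapes the smoothing effect when its phase is orthogonal to the first derivatives of the characteristic speed. In \cite{J} such waves bound the Sobolev regularity of scalar solutions. Here they serve as long-lived shear flows, and infinitely many of them mix the angular part of the solution in finite time.

The problem and the results are presented in Subsection \ref{ssCP}. Related constructions are discussed in Subsection \ref{ssother}.

\subsection{The Cauchy problem below $BV$}\label{ssCP}

Let $N\geq2$ and $\g\in C^\infty([0,+\infty[,\R^d)$. The Keyfitz--Kranzer system \cite{KK} for $U(t,\x)\in\R^N$, $\x\in\R^d$, is
\begin{equation}\label{KK}
\del_tU+\sum_{i=1}^d\del_{x_i}\big(g_i(|U|)\,U\big)=0,\qquad U(0,\cdot)=U_0 .
\end{equation}
For a smooth solution which does not vanish, $\rho=|U|$ satisfies
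\begin{equation}\label{scl}
\del_t\rho+\dv\F(\rho)=0,\qquad \F(\rho)=\rho\,\g(\rho),\qquad \va=\F'=\g+\rho\,\g'.
\end{equation}
The direction $\vartheta=U/|U|$ is constant along the \emph{particle paths}, that is, the integral curves of $\g(\rho)$. So waves travel with the velocity $\va$ and particles with the velocity $\g$. The standard notion of solution reflects this structure.

\begin{dfni}{\bf [Renormalized entropy solution \cite{ABD}]}\label{defres}
A bounded weak solution $U$ of \eqref{KK} on $[0,T]\times\R^d$ is a {\rm renormalized entropy solution} if $|U|$ is the Kruzhkov solution \cite{Kr} of \eqref{scl} with initial data $|U_0|$.
\end{dfni}

Where $\rho>0$ and $\g'\neq0$, the entropies of \eqref{KK} are the functions
\begin{equation}\label{entropies}
E=e(\rho)+\rho\,H(\vartheta).
\end{equation}
Indeed, an entropy flux satisfies $\del_\rho\mathbf Q=\del_\rho E\;\va$ and $\nabla_\vartheta\mathbf Q=\nabla_\vartheta E\otimes\g$. Cross differentiation gives $\rho\,\del_\rho\nabla_\vartheta E=\nabla_\vartheta E$.
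\medskip

\underline{One dimensional case}:
Existence and uniqueness hold for all bounded data (Panov \cite{Pa}).
\medskip

\underline{Multidimensional case}:
For bounded data with $|U_0|\in BV_{loc}$, there is a unique renormalized entropy solution. This is due to Ambrosio and De Lellis \cite{AD} and to Ambrosio, Bouchut and De Lellis \cite{ABD}, and it rests on \cite{Am}. In Bressan's example \cite{Br}, the data are discontinuous and the approximate solutions oscillate at positive times. De Lellis \cite{DL,DLnotes} proved that small $BV$ data can leave $BV$ near any state $\ur>0$ with $\g'(\ur)\neq0$ if $d\geq3$. For $d=2$ he needs $\g''(\ur)$ to be parallel to $\g'(\ur)$. A loss of fractional $BV$ regularity is proved in \cite{GGJJ}. In these two works the solution still exists and is unique.
\medskip

Our assumption is the following.

\begin{dfni}{\bf [Resonant state]}\label{defr}
A state $\ur>0$ is {\rm resonant} if $\g'(\ur)\neq0$ and there are $\xi\in\R^d$ and an integer $q\geq3$ such that
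\begin{equation}\label{res}
\xi\cdot\g^{(j)}(\ur)=0\quad\mbox{for }1\leq j<q,\qquad \xi\cdot\g^{(q)}(\ur)\neq0 .
\end{equation}
\end{dfni}

If $d\geq3$ and $\F$ is nonlinear, the resonant states form a dense open set. If $d=2$, they are the flat points of finite order of the curve $\g$, for instance its ordinary inflection points. Near a constant $\uU$ with $|\uU|$ resonant, we prove the following.
\begin{itemize}
\item \emph{Existence and stability fail} (Theorem \ref{thne}). Some data have no renormalized entropy solution, however short the time interval. They are limits of smooth data whose solutions are smooth on a common strip and converge weakly to a function which does not solve \eqref{KK}.
\item \emph{Uniqueness fails} (Theorem \ref{thnu}). Other data have a continuum of renormalized entropy solutions, and no entropy inequality can select one of them.
\end{itemize}
In both cases $U_0/|U_0|$ is smooth, and $U_0-\uU$ belongs to $C^\alpha$ for all $\alpha<1$ and is as small as we wish. The case $\alpha=1$ is covered by \cite{AD,ABD}, so the range of exponents is optimal.

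For $d=2$ and $\det(\g',\g'')\neq0$, smooth solutions are stable (Theorem \ref{thstab}), but the total variation still blows up (Theorem \ref{thBV}). The last result completes the theorem of De Lellis.

\subsection{Other approaches to ill-posedness}\label{ssother}

For the linear transport equation, mixing in finite time goes back to Aizenman \cite{Ai} and Depauw \cite{De}. Alternating shears with rapidly increasing frequencies are used in \cite{DEIJ,CCS}. There the velocity field is chosen freely. Here it is a function of a solution of \eqref{scl}, so the whole cascade has to be present at $t=0$ and has to survive.

Bressan \cite{Br} already let the particles cross a sequence of finer and finer devices; see also \cite{CD}. Planar waves with a phase orthogonal to $\g'$ and $\g''$ are the source of the $BV$ blow-up in \cite{DL}. However, all these waves shear in the same direction, and this cannot mix. Our new ingredient is a smooth wave which tilts this direction. Supercritical waves over non-constant states are studied in \cite{CHJ}. We avoid the obstructions found there by keeping the waves in disjoint layers.
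\medskip

Section \ref{sHF} computes the shear produced by a high frequency wave, and Section \ref{stw} the twist produced by a smooth wave. Section \ref{smix} shows that their alternation mixes. The ill-posedness theorems follow in Section \ref{sill}. Section \ref{splane} is devoted to plane fluxes without resonance.

\section{High frequency waves and shears}\label{sHF}

\subsection{Resonant states}

By \eqref{scl}, $\va-\g=\rho\,\g'$ and $\va'=2\g'+\rho\,\g''$. Hence \eqref{res} implies
\[
\xi\cdot\va'(\ur)=0,\qquad \xi\cdot\va(\ur)=\xi\cdot\g(\ur).
\]
The first relation is the compatibility condition of \cite{J} for waves of amplitude $r$ and wavelength down to $r^2$. The second one says that the particles stay in phase with such a wave.

Following \cite{J}, $\F$ is called \emph{nonlinear} on an interval if the vectors $\va^{(j)}(\rho)$, $j\geq1$, span $\R^d$ at each of its points. For smooth fluxes this is equivalent to the condition of \cite{LPT}, see \cite{J}.

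\begin{proposition}\label{pres}
Let $d\geq3$ and let $\F$ be nonlinear on an interval $I\subset\,]0,+\infty[$. Then every $\ur\in I$ with $\g'(\ur)\neq0$ is resonant. These states are open and dense in $I$.
\end{proposition}

\begin{proof}
Since $\va^{(j)}=(j+1)\g^{(j)}+\rho\,\g^{(j+1)}$, the vectors $\g^{(j)}(\rho)$, $j\geq1$, span $\R^d$. In particular $\g'$ vanishes on no subinterval. Any $\xi\neq0$ orthogonal to $\g'(\ur)$ and $\g''(\ur)$ satisfies \eqref{res} for some $q\geq 3$.
\end{proof}

For $\g=(\rho,\rho^2,\rho^3)$, every positive state is resonant. For $d=2$, a simple zero of $\det(\g',\g'')$ at which $\g'\neq0$ is resonant, and it persists under $C^3$ perturbations of $\g$. An example is $\g=(\rho,(\rho-1)^3)$ at $\ur=1$. There $\det(\F'',\F''')\neq0$, so $\F$ is genuinely nonlinear.

We now fix the coordinates. Let $\g'(\ur)\neq0$. A scaling of $U$ gives $\ur=1$. The change of variable $\x\mapsto\x-t\va(1)$ gives $\va(1)=0$, that is $\g(1)=-\g'(1)$. After a linear change of $\x$,
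\begin{equation}\label{norm}
\va(1)=0,\qquad \g(1)=-\g'(1)=(1,0,\dots,0).
\end{equation}
We write $\x=(x,y,z)$ with $z\in\R^{d-2}$. Until the end of Section \ref{sill} the state $1$ is resonant, and we take $y=\xi\cdot\x$. Then, with $c_0\neq0$,
\begin{equation}\label{norm2}
\begin{gathered}
g_2(\rho)=c_0(\rho-1)^q+O(|\rho-1|^{q+1}),\\
|a_1(\rho)|+|a_2'(\rho)|\leq C|\rho-1|,\qquad |a_2(\rho)|\leq C|\rho-1|^2 .
\end{gathered}
\end{equation}
The functions that we construct do not depend on $z$. Thus only the first two components of $\g$ and $\va$ matter. The positive constants $C$, $c$ depend only on $\g$ and on the function $\beta$ below.

\subsection{Layers}

\begin{lem}\label{lsmooth}
Let $\rho_0\in C^\infty(\R^2,[1/2,2])$ and $w_0=\va'(\rho_0)\cdot\nabla\rho_0$. If $|w_0|\leq1/8$, then \eqref{scl} has a smooth solution for $|t|\leq4$. At the point $\x=\x_0+t\va(\rho_0(\x_0))$,
\begin{equation}\label{char}
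\rho(t,\x)=\rho_0(\x_0),\qquad\nabla\rho(t,\x)=\frac{\nabla\rho_0(\x_0)}{1+tw_0(\x_0)} .
\end{equation}
\end{lem}

\begin{proof}
The map $\x_0\mapsto\x$ has the Jacobian $1+tw_0\geq1/2$. It is proper, since it differs from the identity by a bounded map. Hence it is a diffeomorphism of $\R^2$, and the method of characteristics applies. The second formula follows by differentiating the first one.
\end{proof}

Fix $\beta\in C^\infty(\R,[0,1])$, supported in $[1/8,3/8]$ and equal to $1$ on $[3/16,5/16]$. A \emph{layer} is a slab $b\leq x\leq b+\tau/2$, contained in $\{|x|\leq1\}$, with the data
\begin{equation}\label{layer}
\rho_0(x,y)=1+\beta\Big(\frac{x-b}{\tau}\Big)h(y),\qquad |h|\leq3\tau^3 .
\end{equation}
The thickness $\tau$ is always small. When Lemma \ref{lsmooth} applies, the characteristics move by $O(\tau^3)$. Therefore, for $|t|\leq4$,
\begin{equation}\label{supp}
\rho=1\quad\mbox{unless}\quad b+\frac{\tau}{16}<x<b+\frac{7\tau}{16}.
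\end{equation}

The particles cross the layer from left to right, since $g_1(\rho)$ is close to $1$. We parametrize their paths by $x$ and set $\zeta=(s,y)$ with $s=t-x$. Then
\begin{equation}\label{ode}
\frac{d\zeta}{dx}=\Big(\frac1{g_1(\rho)}-1,\ \frac{g_2(\rho)}{g_1(\rho)}\Big),\qquad\rho=\rho(s+x,x,y).
\end{equation}
So $\zeta$ is constant where $\rho=1$. The \emph{transfer map} of the layer is the backward map $\zeta(b+\tau/2)\mapsto\zeta(b)$. It is defined for $|s|\leq2$ and moves points by at most $C\tau^4$. It preserves the area. Indeed, $(\rho,\rho\g)$ is divergence free in space-time, and $\rho g_1(\rho)=1$ on both faces of the layer.

\begin{thm}{\bf [Shear by a high frequency wave]}\label{thshear}
Let $h(y)=r\sin(y/\lambda)$, where
\begin{equation}\label{rl}
0<\lambda\leq r\leq\tau^3,\qquad r^2\leq\tau\lambda .
\end{equation}
For $\tau$ small, the solution with data \eqref{layer} is smooth for $|t|\leq4$, and its transfer map $Q$ satisfies
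\begin{equation}\label{shear}
\Big|Q(s,y)-\Big(s-A\sin\frac y\lambda,\ y\Big)\Big|\leq C\frac{r^3}{\lambda},\qquad A=r\tau\int_\R\beta .
\end{equation}
\end{thm}

The slope $r/\lambda$ may be huge. Without the orthogonality condition, such a wave would break at a time of order $\lambda/r$.

\begin{proof}
By \eqref{norm2}, $|w_0|\leq C(r/\tau+r^2/\lambda)\leq C\tau$. So Lemma \ref{lsmooth} applies, and
\[
\rho(t,x,y)=\rho_0\big(x-ta_1(\rho),\,y-ta_2(\rho)\big)=\rho_0(x,y)+O\Big(\frac{r^2}\tau+\frac{r^3}\lambda\Big).
\]
Along a path, $dy/dx=O(r^3)$. Hence $y$ stays within $O(r^3)$ of its exit value $y_1$. Since $1/g_1(\rho)-1=\rho-1+O(r^2)$ by \eqref{norm}, we get
\[
\frac{ds}{dx}=r\,\beta\Big(\frac{x-b}\tau\Big)\sin\frac{y_1}\lambda+O\Big(\frac{r^2}\tau+\frac{r^3}\lambda\Big).
\]
It remains to integrate over the layer and to use $r^2\leq r^3/\lambda$.
\end{proof}

\section{Smooth waves and twists}\label{stw}

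The shear \eqref{shear} turns a dependence on $s$ into a fast dependence on $y$. To iterate, we must turn a dependence on $y$ back into a dependence on $s$. A very weak effect is enough, provided that it is bounded below.

\begin{thm}{\bf [Twist by a smooth wave]}\label{thtwist}
Let $h(y)=\tau^3(2+\tanh y)$. For $\tau$ small, the solution with data \eqref{layer} is smooth for $|t|\leq4$, and its transfer map $P=(P^1,P^2)$ satisfies
\begin{equation}\label{twist}
\|P-\mathrm{Id}\|_{C^2}\leq C\tau^2,\qquad|\del_sP^2(s,y)|\geq c\,\tau^{6q}\quad\mbox{for }|s|\leq2,\ |y|\leq2 .
\end{equation}
\end{thm}

\begin{proof}
We have $|\nabla\rho_0|\leq C\tau^2$ and $\|\rho_0-1\|_{C^2}\leq C\tau$. So Lemma \ref{lsmooth} applies. Implicit differentiation of $\rho=\rho_0(\x-t\va(\rho))$ gives $\|\rho-1\|_{C^2}\leq C\tau$ in $(t,x,y)$. The right hand side of \eqref{ode} is thus $O(\tau)$ in $C^2$, on an interval of length $\tau/2$. This proves the first bound.
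\medskip

\underline{A Riccati equation}:
Let $\psi(t,x,y)$ be the ordinate at $x=b$ of the path through $(t,x,y)$. Then $\del_t\psi+\g(\rho)\cdot\nabla\psi=0$. Moreover $\psi=y$ near the entrance, and $\psi=P^2(t-x,y)$ near the exit. A dot denotes the time derivative along a path. The gradient $\mathbf p=(\psi_x,\psi_y)$ satisfies
\[
\dot{\mathbf p}=-(\g'(\rho)\cdot\mathbf p)\,\nabla\rho .
\]
Since $|\nabla\rho|\leq C\tau^2$, we have $\mathbf p=(0,1)+O(\tau^3)$. Set $m=\psi_x/\psi_y$ and $\gamma=g_2'/g_1'$. Then
\[
\dot m=-g_1'\,(m+\gamma)(\rho_x-m\rho_y).
\]
On the other hand, by \eqref{scl},
\begin{equation}\label{rhodot}
\dot\rho=(\g-\va)\cdot\nabla\rho=-\rho\,\g'(\rho)\cdot\nabla\rho .
\end{equation}
Eliminating $\rho_x$ gives
\[
\dot m=(m+\gamma)\frac{\dot\rho}\rho+g_1'\,\rho_y\,(m+\gamma)^2 .
\]
The first term can be integrated exactly. Let
\[
\Lambda(\rho)=\rho\int_1^\rho\frac{\gamma(v)}{v^2}\,dv,\qquad\Gamma=\Lambda+\gamma,\qquad\mu=\frac{m-\Lambda(\rho)}\rho .
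\]
Then $\Lambda'=\Gamma/\rho$, and therefore
\begin{equation}\label{ricc}
\dot\mu=\frac{g_1'(\rho)}\rho\,\rho_y\,\big(\rho\mu+\Gamma(\rho)\big)^2 .
\end{equation}
By \eqref{norm2}, $\Gamma(\rho)=-qc_0(\rho-1)^{q-1}+O(|\rho-1|^q)$.
\medskip

\underline{The lower bound}:
We have $g_1'<0$, and $\rho_y\geq0$ by \eqref{char}. So $\mu$ is monotone. It starts from $0$, hence $|\mu|\leq|\mu_1|$, where $\mu_1$ is its exit value.

Consider a path which exits with $|y|\leq2$, and its part where $7/32\leq(x-b)/\tau\leq9/32$. This part lasts at least $c\tau$. The characteristics through its points start where $\beta=1$ and $|y|\leq3$. So, on this part,
\[
\rho_y\geq c\tau^3,\qquad\tau^3\leq\rho-1\leq3\tau^3,\qquad|\Gamma(\rho)|\geq c_1\tau^{3q-3},
\]
with a constant $c_1>0$. If $|\mu_1|\leq c_1\tau^{3q-3}/4$, then $|\rho\mu+\Gamma|\geq c_1\tau^{3q-3}/2$ there, and \eqref{ricc} yields $|\mu_1|\geq c\tau^{6q-2}$. In either case $|\mu_1|\geq c\tau^{6q}$. At the exit $\rho=1$, so $m=\mu_1$ and $\del_sP^2=-\psi_x=-\mu_1\psi_y$.
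\end{proof}

\section{Mixing estimates}\label{smix}

We now stack the layers. For $n\geq n_0$, with $n_0$ large, set
\begin{equation}\label{scales}
\tau_n=2^{-n},\qquad x_n=-2\tau_n,\qquad\lambda_n=2^{-n^5},\qquad r_n=2^{n^2}\lambda_{n-1}.
\end{equation}
Conditions \eqref{rl} hold. We put a twist layer on $[x_n,x_n+\tau_n/2]$ and a shear layer on $[x_n+\tau_n/2,x_{n+1}]$:
\begin{equation}\label{rho0}
\rho_0=1+\sum_{n\geq n_0}\Big[\tau_n^3\,\beta\Big(\frac{x-x_n}{\tau_n}\Big)(2+\tanh y)+r_n\,\beta\Big(\frac{x-x_n}{\tau_n}-\frac12\Big)\sin\frac y{\lambda_n}\Big].
\end{equation}
For every $\alpha<1$,
\begin{equation}\label{holder}
\|\rho_0-1\|_{C^\alpha}\leq C\sum_{n\geq n_0}\big(\tau_n^2+r_n\lambda_n^{-\alpha}\big).
\end{equation}
The series converges, so this norm tends to $0$ as $n_0\to\infty$.

By \eqref{supp} the layers do not interact. Each partial sum in \eqref{rho0} thus gives a smooth solution of \eqref{scl} for $|t|\leq4$. These solutions converge uniformly to a function $\rho$, which is the Kruzhkov solution with data $\rho_0$ for $0\leq t\leq4$. It is smooth for $x<0$ and equal to $1$ for $x\geq0$.

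Let $P_n$ and $Q_n$ be the transfer maps of the two layers of index $n$. Let $A_n$ be the amplitude of $Q_n$ in \eqref{shear}, so that $c\tau_nr_n\leq A_n\leq r_n$. We \emph{label} each path in $\{x<0\}$ by the value of $\zeta$ at $x=x_{n_0}$, and we only use labels with $|s|<3/2$. Denote by $Z_n=(S_n,Y_n)$ the value of $\zeta$ at $x=x_n$, as a function of the label. Then
\[
Z_n=P_n\circ Q_n\circ Z_{n+1}.
\]
The maps $Z_n$ converge uniformly to a continuous map $Z$, and
\begin{equation}\label{ZZn}
|Z-Z_n|\leq C\tau_n^4 .
\end{equation}
The path with label $\zeta$ reaches $\{x=0\}$ at $(t,y)=Z(\zeta)$.

Let $\Omega=\{|s|<5/4\}$. Each $Z_n$ is an area preserving diffeomorphism onto a set containing $\Omega$. Hence $\int\phi(Z)=\int\phi$ for $\phi\in C_c(\Omega)$. By the disintegration theorem \cite[Theorem 2.28]{AFP}, there is a Borel family of probability measures $(\nu_\eta)_{\eta\in\Omega}$, with $\nu_\eta$ carried by $Z^{-1}(\eta)$ for a.e.\ $\eta$, such that
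\[
\int f\,\phi(Z)\,d\zeta=\int\langle\nu_\eta,f\rangle\,\phi(\eta)\,d\eta
\]
for every bounded Borel function $f$ of the label. Since $\int f(Z_n^{-1})\phi=\int f\,\phi(Z_n)$, it follows that
\begin{equation}\label{weak}
f\circ Z_n^{-1}\rightharpoonup\big(\eta\mapsto\langle\nu_\eta,f\rangle\big)\qquad\mbox{weakly-$*$ in }L^\infty(\Omega).
\end{equation}
The mean value of a $2\pi$-periodic function $G$ is denoted by $\overline G$.

\begin{thm}{\bf [Equidistribution of the phases]}\label{thmix}
Let $R=[-1,1]^2$. For a.e.\ $\eta\in R$, for all $k\geq n_0$ and for all $2\pi$-periodic functions $G$ with $\Lip G\leq1$,
\begin{equation}\label{equi}
\big|\langle\nu_\eta,G(Y_k/\lambda_{k-1})\rangle-\overline G\big|\leq C2^{-k}.
\end{equation}
In particular, $\nu_\eta$ has no atom for a.e.\ $\eta\in R$.
\end{thm}

Thus a continuum of paths merges at almost every point of $R$. The proof uses a classical stationary phase bound.

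\begin{lem}\label{lphase}
Let $G$ be continuous and $2\pi$-periodic. For $\theta_0\in\R$ and $|L|\geq1$,
\[
\Big|\frac1{2\pi}\int_0^{2\pi}G(\theta_0+L\sin\theta)\,d\theta-\overline G\Big|\leq C\|G\|_\infty|L|^{-1/2}.
\]
\end{lem}

\begin{proof}
We may assume $\overline G=0$. Then $G$ has a primitive $K$ with $|K|\leq2\pi\|G\|_\infty$. The set $\{|\cos\theta|\leq\delta\}$ contributes at most $C\delta\|G\|_\infty$. Elsewhere the integrand is $(L\cos\theta)^{-1}\del_\theta[K(\theta_0+L\sin\theta)]$. An integration by parts bounds this contribution by $C\|G\|_\infty/(|L|\delta)$. Take $\delta=|L|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmix}]
By separability, it suffices to prove \eqref{equi} for fixed $k$ and $G$. We may assume $\overline G=0$, so that $|G|\leq\pi$. For $n\geq k$, let $u_n=G(Y_k/\lambda_{k-1})\circ Z_n^{-1}$. Then
\[
u_k(s,y)=G(y/\lambda_{k-1}),\qquad u_{n+1}=u_n\circ P_n\circ Q_n .
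\]
By \eqref{weak}, we have to bound the weak limit of $u_n$ on $R$.

Let $R_n=[-1-\tau_n^2,1+\tau_n^2]^2$. The maps $P_n$, $Q_n$ and the translations by $(A_n\sin\theta,0)$ move points by less than $\tau_n^2/4$. So the compositions below send $R_{n+1}$ into $R_n$. We define profiles $W_n(\zeta,\theta)$, $2\pi$-periodic in $\theta$, and functions $v_n(\zeta)$, for $\zeta\in R_n$, by
\begin{gather*}
W_k(\zeta,\theta)=G(\theta),\qquad v_n(\zeta)=W_n(\zeta,y/\lambda_{n-1}),\\
W_{n+1}(\zeta,\theta)=v_n\big(P_n(s-A_n\sin\theta,\,y)\big).
\end{gather*}
They are all bounded by $\pi$. Let $M_n(\zeta)$ be the mean value of $W_n(\zeta,\cdot)$.
\medskip

\underline{Step 1}: Lipschitz bounds. We claim that
\begin{equation}\label{lip}
\Lip_\zeta W_n\leq2^{n^3}/\lambda_{n-2},\qquad\Lip_\theta W_n\leq2^{n^3}.
\end{equation}
This is clear for $n=k$. If it holds for $n$, then $\Lip v_n\leq2^{n^3+1}/\lambda_{n-1}$, and so
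\begin{equation}\label{lip2}
\Lip(v_n\circ P_n)\leq2^{n^3+2}/\lambda_{n-1}.
\end{equation}
Since $A_n\leq2^{n^2}\lambda_{n-1}$ and $n^3+n^2+2\leq(n+1)^3$, \eqref{lip} holds for $n+1$.
\medskip

\underline{Step 2}: $v_n$ is close to $u_n$. By \eqref{shear} and \eqref{lip2},
\[
\sup_{R_{n+1}}|u_{n+1}-v_{n+1}|\leq\sup_{R_n}|u_n-v_n|+C\frac{2^{n^3}r_n^3}{\lambda_{n-1}\lambda_n}.
\]
The last term is $C2^{n^3+3n^2+n^5-2(n-1)^5}\leq C2^{-n}$. As $u_k=v_k$, we get $|u_n-v_n|\leq C2^{-k}$ on $R_n$.
\medskip

\underline{Step 3}: the mean values stay small. Fix $\zeta\in R_{n+1}$. Set $\zeta'=(s',y')=P_n(\zeta)$ and $\kappa=\del_sP_n^2(\zeta)$. By \eqref{twist}, the point $P_n(s-A_n\sin\theta,y)$ lies within $2A_n$ of $\zeta'$, and its ordinate is $y'-\kappa A_n\sin\theta+O(A_n^2)$. Hence, by \eqref{lip},
\[
W_{n+1}(\zeta,\theta)=W_n\Big(\zeta',\frac{y'-\kappa A_n\sin\theta}{\lambda_{n-1}}\Big)+O\Big(\frac{2^{n^3}A_n}{\lambda_{n-2}}+\frac{2^{n^3}A_n^2}{\lambda_{n-1}}\Big).
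\]
The remainder is $O(2^{-n})$, because $\lambda_{n-1}/\lambda_{n-2}\leq2^{-n^4}$ for $n$ large. By \eqref{twist} again,
\[
|\kappa|A_n/\lambda_{n-1}\geq c\,2^{n^2-(6q+1)n}\geq4^n .
\]
Lemma \ref{lphase} now gives $|M_{n+1}(\zeta)-M_n(\zeta')|\leq C2^{-n}$. As $M_k=0$, we get $|M_n|\leq C2^{-k}$ on $R_n$.
\medskip

\underline{Step 4}: conclusion. Consider a segment of length $2\pi\lambda_{n-1}$ in $R$, parallel to the $y$ axis. By \eqref{lip}, the average of $v_n-M_n$ on it is $O(2^{n^3}\lambda_{n-1}/\lambda_{n-2})$, which tends to $0$. So $v_n-M_n\rightharpoonup0$ on $R$. With Steps 2 and 3, this proves \eqref{equi}.

Finally, let $\nu_\eta$ have an atom of mass $m$ at $\zeta_0$. Take
\[
G(\theta)=\big(m-\mathrm{dist}(\theta,\,Y_k(\zeta_0)/\lambda_{k-1}+2\pi\Z)\big)_+ .
\]
Then \eqref{equi} gives $m^2-m^2/(2\pi)\leq C2^{-k}$ for all $k$. Thus $m=0$.
\end{proof}

\section{Ill-posedness}\label{sill}

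We identify a plane of $\R^N$ containing $\uU$ with $\C$, in such a way that $\uU=1$. Let $\chi\in C^\infty(\R,[0,1])$ be supported in $[-1/2,1/2]$ and equal to $1$ on $[-1/4,1/4]$. With $\eps_k=e^{-1/\lambda_k}$, the initial angle is
\begin{equation}\label{phi0}
\ph_0(x,y)=\chi(y)\sum_{k\geq n_0}\eps_k\,\beta\Big(\frac{4(x_k-x)}{\tau_k}\Big)\sin\frac y{\lambda_{k-1}} .
\end{equation}
This function is smooth, $|\ph_0|\leq\eps_{n_0}<1$, and it tends to $0$ in every $C^m$ as $n_0\to\infty$. The term of index $k$ is supported in $x_k-\tau_k/8<x<x_k$, where $\rho=1$ by \eqref{supp}.

For $x<0$ and $0\leq t\leq1$, let $\ph(t,x,y)$ be constant along the paths, with $\ph(0,\cdot)=\ph_0$. It is smooth. Let $f(\zeta)$ be the value of $\ph_0$ carried by the path with label $\zeta$. We set $f(\zeta)=0$ if this path reaches $\{x=0\}$ at a time $t\leq0$. Let $\pi_\eta$ be the image of $\nu_\eta$ by $f$. It is the distribution of the angles which arrive at $\eta$. We can take
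\[
\pi_\eta=\delta_0\quad\mbox{for all }\eta\notin R^+:=\,]0,1/2[\,\times\,]-1,1[ .
\]
By \eqref{weak}, for every continuous function $H$,
\begin{equation}\label{trace}
H\big(\ph(t,x_n,y)\big)\rightharpoonup\langle\pi_{(t,y)},H\rangle\qquad\mbox{weakly-$*$ on }]0,1[\,\times\R .
\end{equation}

\begin{lem}\label{lvar}
For every $T>0$, the set of $\eta\in\,]0,T[\,\times\R$ such that $\pi_\eta$ is not a Dirac mass has positive measure.
\end{lem}

\begin{proof}
Take $k$ large, and $\eta=(s,y)$ with $|s-2\tau_k-\tau_k/16|\leq\tau_k/128$ and $|y|\leq1/8$. By \eqref{ZZn}, a path arriving at $\eta$ crosses $\{x=x_k\}$ at a time $t\in[3\tau_k/64,5\tau_k/64]$, with $|Y_k|\leq1/4$. Before that it is a straight line issued from $(x_k-t,Y_k)$. Hence $f=\eps_k\sin(Y_k/\lambda_{k-1})$ on $Z^{-1}(\eta)$. Apply \eqref{equi} to $G=\sin$ and to $G=\sin^2$. For a.e.\ such $\eta$, the variance of $\pi_\eta$ is at least $\eps_k^2(1/2-C2^{-k})>0$.
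\end{proof}

\subsection{Non-existence}

\begin{thm}{\bf [Non-existence and instability]}\label{thne}
Let $|\uU|$ be a resonant state, $0<\alpha<1$ and $\delta>0$. There is $U_0\in\bigcap_{\alpha'<1}C^{\alpha'}(\R^d,\R^N)$, with $U_0/|U_0|$ smooth and $\|U_0-\uU\|_{C^\alpha}<\delta$, such that for every $T\in\,]0,1]$:
\begin{enumerate}
\item Problem \eqref{KK} has no renormalized entropy solution on $[0,T]$.
\item Let $U^j$ be renormalized entropy solutions on $[0,T]$, whose data are uniformly bounded and converge to $U_0$ in $L^1_{loc}$. Then $U^j$ converges weakly-$*$, no subsequence converges in $L^1_{loc}$, and the limit is not a weak solution of \eqref{KK}.
\item There is such a sequence of smooth solutions, whose data converge to $U_0$ in $C^\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $U_0=\rho_0e^{i\ph_0}$ with $n_0$ large. Its regularity and smallness follow from \eqref{holder} and \eqref{phi0}. Set
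\[
B(\eta)=\int e^{i\omega}\,d\pi_\eta(\omega).
\]
Then $|B|\geq\cos\eps_{n_0}$. By Lemma \ref{lvar}, $|B|<1$ on a subset of $]0,T[\,\times\R$ of positive measure.
\medskip

\underline{The linear problem}:
Let $V$ be a bounded weak solution on $[0,T]\times\R^d$ of
\begin{equation}\label{lin}
\del_tV+\sum_{i=1}^d\del_{x_i}\big(g_i(\rho)V\big)=0,\qquad V(0,\cdot)=U_0 .
\end{equation}
We claim that
\begin{equation}\label{V}
V=\rho\,e^{i\ph}\quad\mbox{for }x<0,\qquad V=B(t-x,y)\quad\mbox{for }x>0 .
\end{equation}
For $x<0$ the velocity is smooth, and $x$ decreases along the backward paths. So the adjoint equation, with a source in $C_c^\infty(\{x<0\})$ and zero data at $t=T$, has a smooth solution with compact support in $\{x<0\}$. The first formula follows by duality.

For $x>0$ the equation is $\del_tV+\del_xV=0$. Thus $V=\widetilde B(t-x,y,z)$, with $\widetilde B=1$ when $t-x<0$. Let $\phi(t,y,z)$ be a test function on $]0,T[\,\times\R^{d-1}$. By \eqref{lin}, the function
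\[
I(x)=\int g_1(\rho)\,V\phi\,dt\,dy\,dz
\]
is Lipschitz continuous. Its limit as $x\to0^+$ is $\int\widetilde B\phi$. By \eqref{trace}, $I(x_n)\to\int B\phi$. Hence $\widetilde B=B$, and \eqref{V} is proved. In particular $|V|<\rho$ on a set of positive measure.
\medskip

\underline{Proof of (1)}:
A renormalized entropy solution would solve \eqref{lin} and would have the modulus $\rho$. This contradicts \eqref{V}.
\medskip

\underline{Proof of (2)}:
By Kruzhkov's theorem, $|U^j|\to\rho$ in $L^1_{loc}$. So every weak-$*$ limit point of $U^j$ solves \eqref{lin}, and the whole sequence converges to the function $V$ in \eqref{V}. Since $|V|\neq\rho$, no subsequence converges strongly.

Suppose that $V$ solves \eqref{KK}. We repeat the argument on $I$, with $g_1(|V|)$ in place of $g_1(\rho)$. It gives $g_1(|B|)B=B$ a.e.\ on $]0,T[\,\times\R$. But $g_1(1)=1$, $g_1'(1)=-1$ and $|B|$ is close to $1$. So $|B|=1$ a.e., a contradiction.
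\medskip

\underline{Proof of (3)}:
Keep $\ph_0$ and truncate the sum \eqref{rho0}. The modulus is then smooth for $0\leq t\leq1$, and so is the angle transported by its flow.
\end{proof}

\subsection{Non-uniqueness}

Smooth solutions of \eqref{scl} are reversible. We can therefore place a reflected cascade behind the first one. The merged paths split again, and they can do so in many ways.

\begin{thm}{\bf [Non-uniqueness]}\label{thnu}
Let $|\uU|$ be a resonant state, $0<\alpha<1$ and $\delta>0$. There is $U_0\in\bigcap_{\alpha'<1}C^{\alpha'}(\R^d,\R^N)$, with $U_0/|U_0|$ smooth and $\|U_0-\uU\|_{C^\alpha}<\delta$, for which \eqref{KK} has renormalized entropy solutions $U^\sigma$, $0\leq\sigma<1$, on $[0,1]$. They are pairwise distinct on $[0,T]$ for every $T>0$. Each of them satisfies the conservation laws of all the entropies \eqref{entropies}.
\end{thm}

\begin{proof}
Set
\[
\rho^\sharp(t,x,y)=\rho(t,x,y)\quad\mbox{for }x\leq0,\qquad\rho^\sharp(t,x,y)=\rho(-t,-x,-y)\quad\mbox{for }x>0 .
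\]
Like $\rho$, this function is a uniform limit of smooth solutions of \eqref{scl}. So it is a Kruzhkov solution, and it conserves every entropy $e(\rho^\sharp)$. Its particle paths in $\{x>0\}$ are the images of those in $\{x<0\}$ under $(t,x,y)\mapsto(-t,-x,-y)$. We take $U_0=\rho^\sharp(0,\cdot)\,e^{i\ph_0}$.
\medskip

\underline{The outgoing angles}:
Let $\iota:\R^2\to\R$ be a Borel injection. For $Z(\zeta)\in R$, set
\[
\upsilon(\zeta)=\nu_{Z(\zeta)}\big(\{\iota\leq\iota(\zeta)\}\big).
\]
For a.e.\ $\eta\in R$, the measure $\nu_\eta$ has no atom by Theorem \ref{thmix}. So $\upsilon$ is uniformly distributed on $[0,1]$ under $\nu_\eta$. Let $\ell_\eta:[0,1[\,\to[-1,1]$ be the quantile function of $\pi_\eta$. It is nondecreasing, it is jointly Borel, and it maps the Lebesgue measure to $\pi_\eta$. Define
\[
f^\sigma(\zeta)=\ell_{-Z(\zeta)}\big(\upsilon(\zeta)+\sigma\ \mathrm{mod}\ 1\big)\qquad\mbox{if }-Z(\zeta)\in R^+,
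\]
and $f^\sigma=0$ for all other paths. For a.e.\ $\eta\in\Omega$, the image of $\nu_{-\eta}$ by $f^\sigma$ is $\pi_\eta$.

For $x<0$, let $\ph^\sigma=\ph$. For $x>0$, let $\ph^\sigma(t,x,y)$ be the value of $f^\sigma$ on the path through $(-t,-x,-y)$. When $t=0$, this path reaches $\{x=0\}$ at a positive time. Hence $\ph^\sigma(0,x,y)=0=\ph_0(x,y)$ for $x>0$. We set $U^\sigma=\rho^\sharp e^{i\ph^\sigma}$.
\medskip

\underline{The equations}:
Let $H$ be continuous. The function $\ph^\sigma$ is constant along the paths, and the flow is smooth for $x\neq0$. So $\rho^\sharp H(\ph^\sigma)$ solves the continuity equation with velocity $\g(\rho^\sharp)$ in $\{x<x_n\}$ and in $\{x>-x_n\}$, with the initial value $\rho^\sharp H(\ph_0)$. Its flux through $\{x=x_n\}$ converges weakly to $\langle\pi_{(t,y)},H\rangle$ by \eqref{trace}. Its flux through $\{x=-x_n\}$ is
\[
H\big(f^\sigma\circ Z_n^{-1}(-t-x_n,-y)\big).
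\]
By \eqref{weak}, it converges weakly to $\langle\nu_{-(t,y)},H\circ f^\sigma\rangle=\langle\pi_{(t,y)},H\rangle$. Thus the two boundary terms cancel as $n\to\infty$, and the continuity equation holds in the whole space.

The choice $H(\omega)=e^{i\omega}$ shows that $U^\sigma$ is a renormalized entropy solution. The other choices give the conservation of all the entropies \eqref{entropies}.
\medskip

\underline{The solutions are distinct}:
If $\pi_\eta$ is not a Dirac mass, some superlevel set of $\ell_\eta$ is an arc of $\R/\Z$ with length in $]0,1[$. No nontrivial rotation preserves such an arc. So, for $\sigma\neq\sigma'$, the functions $f^\sigma$ and $f^{\sigma'}$ differ with positive $\nu_{-\eta}$-probability. By Lemma \ref{lvar}, they differ on a set of labels of positive measure whose reflected paths leave $\{x=0\}$ before the time $T/2$. Since $|\ph^\sigma|\leq1$, we get $U^\sigma\neq U^{\sigma'}$ on $[0,T]$.
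\end{proof}

\section{Plane fluxes without resonance}\label{splane}

In this section $d=2$ and $\det(\g',\g'')\neq0$. The particles now cross every wave which satisfies the compatibility condition of \cite{J}.

\subsection{Stability of smooth solutions}

The next result shows that parts (2) and (3) of Theorem \ref{thne} cannot both hold for such a flux.

\begin{thm}{\bf [Stability without resonance]}\label{thstab}
Let $I\subset\,]0,+\infty[$ be a compact interval on which $\det(\g',\g'')\neq0$. Let $U^j$ be smooth solutions of \eqref{KK} on $[0,T]\times\R^2$, with $|U^j|\in I$ and $U^j(0,\cdot)\to U_0$ in $L^1_{loc}$. Then a subsequence converges in $L^1_{loc}$ to a renormalized entropy solution with data $U_0$.
\end{thm}

\begin{proof}
We omit the index $j$ in the estimates, which are uniform. Along the characteristics of \eqref{scl}, $w=\va'(\rho)\cdot\nabla\rho$ solves $w'=-w^2$ on $[0,T]$. Hence $|w(t,\cdot)|\leq1/\min(t,T-t)$.

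Since $\det(\g',\va')=\rho\det(\g',\g'')\neq0$, the pair $(\g',\va')$ has a dual basis $(\mathbf e^1,\mathbf e^2)$, which is smooth on $I$. By \eqref{rhodot}, along a particle path,
\[
\nabla\rho=-\frac{\dot\rho}\rho\,\mathbf e^1(\rho)+w\,\mathbf e^2(\rho).
\]
Let $X(t,t',\x)$ be the position at time $t$ of the particle located at $\x$ at time $t'$. Its Jacobian matrix $J$ solves
\[
\dot J=(\g'(\rho)\otimes\nabla\rho)\,J=\dot\rho\,K_1(\rho)J+w\,K_2(\rho)J,
\]
with smooth matrices $K_1$, $K_2$ on $I$. We remove the first term as in \cite{Su}. Let $M(\rho)$ be an invertible solution of $M'=K_1M$ on $I$. Then $\widetilde J=M(\rho)^{-1}J$ solves $\dot{\widetilde J}=w\,M^{-1}K_2M\widetilde J$. By Gronwall's lemma, for every $\eps>0$, the maps $X(\eps,t,\cdot)$ with $\eps\leq t\leq T-\eps$ are uniformly Lipschitz continuous.

The flows have bounded speed, and $\det J$ is a ratio of two values of $\rho$. Let $\vartheta^j=U^j/|U^j|$, and let $\phi$ be a Lipschitz function. For a ball $D$ and a larger ball $D'$,
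\[
\|\vartheta^j(t)-\phi(X^j(\eps,t,\cdot))\|_{L^1(D)}\leq C\|\vartheta^j(0)-\phi\|_{L^1(D')}+C|D|\,\eps\Lip\phi .
\]
For $j$ large, the right hand side is made small by choosing $\phi$ and then $\eps$. The functions $\phi(X^j(\eps,t,\x))$ are uniformly Lipschitz continuous in $\x$ for $\eps\leq t\leq T-\eps$. By the transport equation, the same holds in $t$. So $(\vartheta^j)$ is precompact in $L^1_{loc}$. By Kruzhkov's theorem, $|U^j|$ converges to the entropy solution with data $|U_0|$. We can pass to the limit in \eqref{KK}.
\end{proof}

\subsection{Blow-up of the total variation}

The previous bound on $w$ is not integrable at $t=0$. This leaves room for a logarithmic shear, which is enough to leave $BV$.

\begin{thm}{\bf [$BV$ blow-up without resonance]}\label{thBV}
Let $\uU\neq0$ and $\det(\g',\g'')(|\uU|)\neq0$. There are $T_0>0$ and data $U_0$, with $U_0-\uU$ compactly supported and arbitrarily small in $L^\infty\cap BV$, whose renormalized entropy solution satisfies $U(t,\cdot)\notin BV_{loc}(\R^2)$ for $0<t<T_0$.
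\end{thm}

\begin{proof}
We use the coordinates \eqref{norm}, and we orient the $y$ axis so that $a_2'(1)=g_2''(1)>0$. Let $\rho_+=1+\delta$ with $\delta>0$ small, and let $U_0=\rho_0e^{i\ph_0}$, where now
\[
\rho_0=1+\delta\,\mathbf 1_{[-2,2]\times[0,2]},\qquad\ph_0=\delta\,\chi(x)\sum_{k\geq1}\frac1{k^2}\,\beta(4^ky)\sin(4^kx).
\]
The terms of the sum have disjoint supports. So $\|U_0-1\|_{L^\infty\cap BV}\leq C\delta$, while
\begin{equation}\label{log}
\int_{y>0}|\del_x\ph_0|\,|\ln y|\,dx\,dy=+\infty,
\end{equation}
because the term of index $k$ contributes at least $c\delta/k$ for $k$ large.

For $t<T_0$, $|x|\leq3/2$ and $|y|\leq1$, the modulus is the centered rarefaction wave from $1$ to $\rho_+$. It is given by $a_2(\rho)=y/t$ in the fan $0<y<ta_2(\rho_+)$. It is locally Lipschitz continuous for $y>0$. There $U=\rho e^{i\ph}$, with $\ph$ constant along the paths.

Let $(X,Y)$ be the path issued from $(x_0,y_0)$, with $y_0>0$. It enters the fan at the time $t_0=y_0/(\rho_+g_2'(\rho_+))$. In the fan, $Y=ta_2(\rho)$ and $\dot Y=g_2(\rho)$, so that $ta_2'(\rho)\dot\rho=-\rho g_2'(\rho)$. Since $(\rho^2g_2')'=\rho a_2'$, the value of $\rho$ on the path satisfies, for $t\geq t_0$,
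\[
t\,\rho^2g_2'(\rho)=\rho_+y_0,\qquad\frac{\del\rho}{\del y_0}=\frac{\rho_+}{t\,\rho\,a_2'(\rho)} .
\]
In particular the path stays in the fan. From $X=x_0+\int_0^tg_1(\rho)\,dt'$, we get
\[
\frac{\del X}{\del y_0}=\int_{t_0}^t\frac{\rho_+\,g_1'(\rho)}{t'\rho\,a_2'(\rho)}\,dt'\leq-c\ln\frac t{t_0} .
\]
Moreover $\del X/\del x_0=1$, $\del Y/\del x_0=0$ and $\del Y/\del y_0>0$. Fix $t\in\,]0,T_0[$. We differentiate $\ph(t,X,Y)=\ph_0(x_0,y_0)$ and change variables. On the image of the support of $\ph_0$,
\[
\int|\del_y\ph(t)|\,dx\,dy=\int\Big|\del_y\ph_0-\del_x\ph_0\,\frac{\del X}{\del y_0}\Big|\,dx_0\,dy_0 .
\]
This is infinite by \eqref{log}, since $\del_y\ph_0$ is integrable. As $\ph$ is a Lipschitz function of $U$ near $\uU$, $U(t,\cdot)$ is not in $BV_{loc}$.
\end{proof}

We close with three comments on the scope of these results.

\begin{remark}{\it The role of the dimension.}
One orthogonality condition lets the wave survive, and a second one lets the particles follow it. Both can always be met when $d\geq3$, while for $d=2$ they require a flat point of the curve $\g$. For $d=2$, at a state where $\g'\neq0$ and $\F$ is nonlinear, Theorems \ref{thne} and \ref{thstab} show that smooth solutions are unstable if and only if the state is resonant.
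\end{remark}

\begin{remark}{\it Shocks in the plane.}
Theorem \ref{thstab} concerns smooth solutions. For $d=2$ and $\det(\g',\g'')\neq0$, we do not know whether \eqref{KK} is well posed for all bounded data.
\end{remark}

\begin{remark}{\it Wider classes of solutions.}
Theorem \ref{thnu} holds in any class of solutions defined by entropy inequalities. Theorem \ref{thne} excludes renormalized entropy solutions, and it shows that their limits need not be weak solutions. It does not exclude a weak solution whose modulus is a strict subsolution of \eqref{scl}.
\end{remark}

\end{document}
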